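\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ds}{(-\Delta)^{\sigma}}

\begin{document}
\title{\bf\Large An elementary proof of the Liouville theorem and the singularity estimates for a critical fractional system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Li and Bao considered a coupled fractional Laplacian system with critical exponents. Their three theorems classify the entire solutions, assert the radial symmetry of singular solutions in $\R^n\setminus\{0\}$, and give sharp upper and lower bounds at a non-removable isolated singularity. We give a short, self-contained proof of all three from the Riesz potential representation. It needs no extension problem, Sobolev inequality, narrow domain principle, Schauder estimate or blow-up analysis. The upper bound comes from a smallest ball for which the moving sphere inequality could fail. The lower bound comes from a Pohozaev identity with a positive kernel.

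\section{Introduction}

The model for the questions treated here is the equation
\[
-\Delta u=u^{\frac{n+2}{n-2}},\qquad u>0 .
\]
Caffarelli, Gidas and Spruck \cite{CGS} found all its solutions in $\R^n$ and proved that its singular solutions in $\R^n\setminus\{0\}$ are radial. They also showed that a solution in a punctured ball either extends to the origin or is comparable to $|x|^{-(n-2)/2}$. For the corresponding two-component system, the entire solutions were classified by Guo and Liu \cite{GL} and by Chen and Li \cite{CL}. Its singularities were studied by Chen and Lin \cite{ChL} in the punctured space, and by Chen, Yang and Yu \cite{CYY} in a punctured ball.

Let $n\ge2$ and $0<\sigma<1$. The fractional Laplacian
\[
\Ds u(x)=C_{n,\sigma}\,\mathrm{P.V.}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2\sigma}}\,dy
\]
is defined when $u$ is $C^2$ near $x$ and lies in $L_\sigma(\R^n):=L^1(\R^n,(1+|x|)^{-n-2\sigma}dx)$. The solutions of
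\begin{equation}\label{scalar}
\Ds u=u^{\frac{n+2\sigma}{n-2\sigma}}\quad\mbox{in }\R^n,\qquad 0<u\in C^2(\R^n)\cap L_\sigma(\R^n),
\end{equation}
have been classified through integral equations \cite{CLO,Li}, by the extension method \cite{JLX}, and by direct maximum principles \cite{CLZ,LXYZ}. Isolated singularities of this equation were analysed by Caffarelli, Jin, Sire and Xiong \cite{CJSX}, and in integral form by Jin and Xiong \cite{JX}.

Li and Bao \cite{LB} studied, for positive constants $\alpha_1,\alpha_2,\beta$, the system
\begin{equation}\label{sys}
\begin{cases}
\Ds u=\alpha_1u^{\frac{n+2\sigma}{n-2\sigma}}+\beta u^{\frac{2\sigma}{n-2\sigma}}v^{\frac{n}{n-2\sigma}}&\mbox{in }\Omega,\\
\Ds v=\alpha_2v^{\frac{n+2\sigma}{n-2\sigma}}+\beta v^{\frac{2\sigma}{n-2\sigma}}u^{\frac{n}{n-2\sigma}}&\mbox{in }\Omega.
\end{cases}
\end{equation}
A solution is a pair $u,v\in C^2(\Omega)\cap L_\sigma(\R^n)$ of nonnegative functions on $\R^n$ that are positive in $\Omega$. We prove their three theorems.

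\begin{thm}\label{T1}
Let $(u,v)$ solve \eqref{sys} with $\Omega=\R^n$. Then $(u,v)=(k\widehat U,l\widehat U)$, where $\widehat U$ solves \eqref{scalar} and is a multiple of $(\va^2+|x-x_0|^2)^{-\frac{n-2\sigma}{2}}$ for some $\va>0$ and $x_0\in\R^n$, and where $k,l>0$ satisfy
\begin{equation}\label{kl}
\alpha_1k^{\frac{4\sigma}{n-2\sigma}}+\beta k^{\frac{4\sigma-n}{n-2\sigma}}l^{\frac{n}{n-2\sigma}}=1,\qquad
\alpha_2l^{\frac{4\sigma}{n-2\sigma}}+\beta l^{\frac{4\sigma-n}{n-2\sigma}}k^{\frac{n}{n-2\sigma}}=1 .
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $(u,v)$ solve \eqref{sys} with $\Omega=\R^n\setminus\{0\}$, and let $u+v$ be unbounded near $0$. Then $u$ and $v$ are radial and strictly decreasing in $|x|$.
\end{thm}

\begin{thm}\label{T3}
Let $(u,v)$ solve \eqref{sys} with $\Omega=B_1\setminus\{0\}$. Then either $u$ and $v$ extend continuously to $0$, or there are $c_1,c_2>0$ with
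\[
c_1|x|^{-\frac{n-2\sigma}{2}}\le (u+v)(x)\le c_2|x|^{-\frac{n-2\sigma}{2}}\qquad\mbox{near }x=0 .
\]
\end{thm}

The closest earlier proofs are those of \cite{LB} and, for one equation, \cite{CJSX,JX}. They obtain the upper bound by blowing up, classifying the limit, and contradicting the classification by moving spheres. For the lower bound they pass to the extension. There \cite{CJSX,LB} combine a Pohozaev identity with a second blow-up, a B\^ocher theorem, barriers and regularity theory. Our argument differs in three places.

First, one compactness lemma (Lemma \ref{cont}) both starts and continues the moving spheres in all three theorems. The nonlinearity is never linearized, so the coupling terms need no estimate.

Second, a smallest-counterexample argument shows that the moving sphere inequality holds for every ball near the singularity. This gives the Harnack inequality and the upper bound together, independently of Theorem \ref{T1}.

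Third, we write the Pohozaev identity as a double integral with a positive kernel and estimate it directly. The remainder $h$ in the local integral equation has only to be positive and $C^1$, whereas the lower bound in \cite{JX} assumes $\Ds h=0$.

The third step also settles a difficulty peculiar to systems. The blow-up limits in \cite[Section 5.2]{LB} are $a_i|X|^{2\sigma-n}+b_i$, $i=1,2$, with $a_1+a_2=b_1+b_2=\frac12$. Their Pohozaev integral is a multiple of $a_1b_1+a_2b_2$, so it gives no contradiction when, for instance, $a_1=b_2=0$. The logarithm in Lemma \ref{log}, which comes from $\beta>0$, covers this case.

Several ingredients are borrowed, although we prove what we use. The method of moving spheres and the final computation in Theorem \ref{T1} follow Li and Zhu \cite{LZhu}. The integral form \eqref{diff} and the use of pointwise bounds on its kernel follow Li \cite{Li}, and the local version follows \cite{JX}. Li and Zhang \cite{LZ} showed that moving spheres can give Harnack inequalities without a Liouville theorem. Logarithmic gradient bounds are derived from moving spheres in \cite{LL,LN,X}. Symmetrizing the Riesz kernel is a known route to Pohozaev identities; see, for example, \cite{CGT}. The truncated fundamental solution in the Appendix is modelled on Silvestre \cite{S}.

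Section \ref{S2} sets up the integral system and the Kelvin transform. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Section \ref{S6} contains the proof of the integral representation.

\section{Preliminaries}\label{S2}

\subsection{The Integral System}

Put
\[
a=\frac{n-2\sigma}{2},\qquad q=\frac{n}{n-2\sigma},\qquad p=2q-1,
\]
so that $2aq=n$, $ap=n-a$ and $a(p-1)=2\sigma$. We write $w=(w_1,w_2)=(u,v)$. Inequalities involving pairs are meant for each component, and $\|\xi\|=\xi_1+\xi_2$ for a nonnegative pair $\xi$. The letters $c,C$ denote positive constants, which may depend on the solution.

With $\beta_{ii}=\alpha_i$ and $\beta_{12}=\beta_{21}=\beta$, the system is $\Ds w=F(w)$, where
\[
F_i(w)=\sum_j\beta_{ij}w_i^{q-1}w_j^q=\frac{\pa H}{\pa w_i},\qquad H(w)=\frac1{2q}\sum_{i,j}\beta_{ij}w_i^qw_j^q .
\]
Each $F_i$ is homogeneous of degree $p$ and strictly increasing in both variables. Moreover $c\|w\|^p\le\|F(w)\|\le C\|w\|^p$ and $nH(w)=a\,w\cdot F(w)$.

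Let $G(x)=c_0|x|^{-2a}$ be the Riesz kernel, normalized by $\Ds G=\delta_0$. The following representation is of a standard type and is proved in the Appendix.

\begin{prop}\label{rep}
Let $w$ solve \eqref{sys}.

{\rm(i)} If $\Omega=\R^n$ or $\Omega=\R^n\setminus\{0\}$, then $w=G*F(w)$ in $\Omega$.

{\rm(ii)} If $\Omega=B_1\setminus\{0\}$, there is $R\in(0,\frac14)$ such that $F(w)\in L^1(B_R)$ and $w=G*(F(w)\chi_{B_R})+h$ in $B_R\setminus\{0\}$, where $h\in C^1(B_R)$ and $h\ge c>0$.
\end{prop}

In case (i) we set $h=0$. In case (ii) we replace $\Omega$ by $B_R\setminus\{0\}$. Then in all cases
\begin{equation}\label{int}
w=G*f+h\quad\mbox{in }\Omega,\qquad f:=F(w)\chi_\Omega .
\end{equation}
Keeping only the integral over one fixed ball in $\Omega$, we see that
\begin{equation}\label{low}
w(y)\ge c(1+|y|)^{-2a}\quad\mbox{in }\Omega .
\end{equation}

\subsection{The Kelvin Transform}

We only reflect in balls $B=B_\lda(x)$ with $\overline B\subset\Omega$. For $y\notin B$ let
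\[
y^*=x+\frac{\lda^2(y-x)}{|y-x|^2},\qquad w_{x,\lda}(y)=\Big(\frac{\lda}{|y-x|}\Big)^{2a}w(y^*),\qquad \omega(y)=1-\frac{\lda^2}{|y-x|^2}.
\]

\begin{defn}
The ball $B$ is \emph{good} if $w\ge w_{x,\lda}$ in $\Omega\setminus B$. It is \emph{strictly good} if, for some $c>0$,
\[
w(y)-w_{x,\lda}(y)\ge c\,\omega(y)|y-x|^{-2a}\quad\mbox{in }\Omega\setminus B .
\]
\end{defn}

By continuity, a ball that is a limit of good balls is good. For a unit vector $\theta$ put $g(s)=s^aw(x+s\theta)$. Then
\begin{equation}\label{ray}
s^a(w-w_{x,\lda})(x+s\theta)=g(s)-g(\lda^2/s).
\end{equation}
Differentiating at $s=\lda$, we find for a good ball that
\begin{equation}\label{hopf}
aw+\lda\,\pa_\theta w\ge0\quad\mbox{at }x+\lda\theta ,
\end{equation}
with strict inequality if the ball is strictly good.

Now write \eqref{int} at $y$ and at $y^*$, and substitute $z\mapsto z^*$ in the integrals over $B$. The Jacobian is $(\lda/|z-x|)^{2n}$, and $|y^*-z^*|=\lda^2|y-z|/(|y-x||z-x|)$. This gives, for $y\in\Omega\setminus\overline B$,
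\begin{equation}\label{diff}
(w-w_{x,\lda})(y)=\int_{\R^n\setminus B}K(y,z)\big[f(z)-F(w_{x,\lda}(z))\big]dz+(h-h_{x,\lda})(y),
\end{equation}
where $K(y,z)=G(y-z)-(\lda/|y-x|)^{2a}G(y^*-z)$. Expanding $|y^*-z|^2$ shows that
\[
K=c_0\big[|y-z|^{-2a}-(|y-z|^2+T)^{-a}\big],\qquad T=\frac{(|y-x|^2-\lda^2)(|z-x|^2-\lda^2)}{\lda^2}.
\]
Hence, by the mean value theorem,
\begin{equation}\label{K}
0\le\frac{ac_0T}{(|y-z|^2+T)^{a+1}}\le K(y,z)\le G(y-z)\min\Big\{1,\frac{aT}{|y-z|^2}\Big\}.
\end{equation}

\section{Liouville Theorem}\label{S3}

The proof rests on three lemmas. The first two hold for all three domains $\Omega$.

\begin{lem}\label{cont}
Let $x_j\to x\in\Omega$ and $0<\lda_j\to\lda$. If $\lda=0$, or if $B_\lda(x)$ is strictly good, then $B_{\lda_j}(x_j)$ is good for all large $j$.
\end{lem}

\begin{lem}\label{grad}
Suppose that $\overline{B_\lda(x)}\subset\Omega$ and that all balls of radius $\lda/4$ contained in $B_\lda(x)$ are good. Then
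\[
|\nabla\log w_i|\le\frac{4a}{\lda},\qquad\|w\|\le C\lda^{-a}\qquad\mbox{in }B_{\lda/2}(x),
\]
where $C$ depends only on $n,\sigma,\alpha_1,\alpha_2,\beta$.
\end{lem}

\begin{lem}\label{strong}
Let $\Omega=\R^n$ or $\R^n\setminus\{0\}$. If $B_\lda(x)$ is good but not strictly good, then $w=w_{x,\lda}$ in $\Omega\setminus B_\lda(x)$.
\end{lem}

For these two domains let $d(x)=\infty$ and $d(x)=|x|$, respectively, and define
\[
\bar\lda(x)=\sup\{\mu\in(0,d(x)):\ B_\lda(x)\mbox{ is good for all }\lda\le\mu\}.
\]
Lemma \ref{cont} shows that this set is not empty. It also shows that if $\bar\lda(x)<d(x)$, the good ball $B_{\bar\lda(x)}(x)$ is not strictly good. So Lemma \ref{strong} gives
\begin{equation}\label{alt}
\bar\lda(x)<d(x)\quad\Longrightarrow\quad w=w_{x,\bar\lda(x)}\ \mbox{ in }\Omega\setminus B_{\bar\lda(x)}(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
If every ball were good, Lemma \ref{grad} with $\lda\to\infty$ would give $w=0$. So $\bar\lda$ is finite at some point, and by \eqref{alt} the limit $L=\lim_{|y|\to\infty}|y|^{2a}w(y)$ exists in $(0,\infty)^2$. Letting $|y|\to\infty$, we see that $\lda^{2a}w(x)\le L$ for every good ball $B_\lda(x)$. Thus $\bar\lda$ is finite everywhere, and \eqref{alt} gives
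\[
w=\phi^{-a}L,\qquad\phi:=\bar\lda^2 .
\]
In particular $\phi\in C^2$. For fixed $x$ and $|y|\to\infty$, the identity in \eqref{alt} now reads
\[
\phi(y)=\frac{|y-x|^2}{\phi(x)}\,\phi\Big(x+\frac{\phi(x)(y-x)}{|y-x|^2}\Big)=|y|^2+(\nabla\phi(x)-2x)\cdot y+O(1).
\]
Hence $\nabla\phi(x)-2x$ does not depend on $x$. As $\phi>0$, we get $\phi=\va^2+|x-x_0|^2$ with $\va>0$.

The first equation of \eqref{sys} says that $\Ds\phi^{-a}=\kappa\phi^{-ap}$, where $\kappa=F_1(L)/L_1$. So $\widehat U=\kappa^{1/(p-1)}\phi^{-a}$ solves \eqref{scalar}. Inserting $w=(k,l)\widehat U$ in \eqref{sys} gives $F(k,l)=(k,l)$, which is \eqref{kl}.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{cont}]
Suppose not. Along a subsequence, one component, say $u$, satisfies
\begin{equation}\label{bad}
u(y_j)<u_{x_j,\lda_j}(y_j),\qquad y_j=x_j+s_j\theta_j\in\Omega,\quad s_j>\lda_j,\quad|\theta_j|=1,
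\end{equation}
with $\theta_j\to\theta$ and $s_j\to s\in[\lda,\infty]$.

Let $s=\lda$. By \eqref{ray} and the mean value theorem, $au+t_j\pa_{\theta_j}u<0$ at $x_j+t_j\theta_j$ for some $t_j\in(\lda_j^2/s_j,s_j)$. Since $t_j\to\lda$, we get $au+\lda\pa_\theta u\le0$ at $x+\lda\theta$. This contradicts $u(x)>0$ if $\lda=0$, and the strict form of \eqref{hopf} if $\lda>0$.

Let $s>\lda$. Then $s_j^{2a}u_{x_j,\lda_j}(y_j)\to\ell:=\lda^{2a}u(x+\lda^2\theta/s)$, with $1/\infty=0$. On the other hand, $\liminf s_j^{2a}u(y_j)>\ell$. For $\lda=0$ this follows from \eqref{low}. For $\lda>0$ it follows from strict goodness, because $s_j^{2a}u_{x,\lda}(y_j)\to\ell$ and $\omega(y_j)\to1-\lda^2/s^2>0$. This contradicts \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grad}]
Let $y\in B_{\lda/2}(x)$ and $|\theta|=1$. Applying \eqref{hopf} to the ball $B_{\lda/4}(y-\lda\theta/4)$ gives $\pa_\theta\log w_i(y)\ge-4a/\lda$. Since $\theta$ is arbitrary, this is the gradient bound. It implies $e^{-2a}w(x)\le w\le e^{2a}w(x)$ in $B_{\lda/2}(x)$. By \eqref{int},
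\[
\|w(x)\|\ge\int_{B_{\lda/2}(x)}G(x-y)\|F(w(y))\|\,dy\ge c\lda^{2\sigma}\|w(x)\|^p .
\]
The second bound follows, since $2\sigma=a(p-1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strong}]
Here $h=0$, and the bracket in \eqref{diff} is nonnegative almost everywhere. Suppose that $w\not\equiv w_{x,\lda}$. By the strict monotonicity of $F$, both components of the bracket are positive on some closed ball $Z\subset\Omega\setminus\overline{B_\lda(x)}$. For $z\in Z$ and $|y-x|>\lda$ we have $T\ge c\,\omega(y)|y-x|^2$ and $|y-z|^2+T\le C|y-x|^2$. So $K(y,z)\ge c\,\omega(y)|y-x|^{-2a}$ by \eqref{K}, and the ball is strictly good.
\end{proof}

\section{Global Solutions with an Isolated Singularity}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\lda<|x|$, then $w_{x,\lda}$ is bounded near $0$, while $w$ is not. By \eqref{alt}, $\bar\lda(x)=|x|$ for all $x\ne0$.

Let $0<|y|\le|z|$ and $y\ne z$. For $t>1$ choose
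\[
x=y+t(z-y),\qquad\lda^2=t(t-1)|z-y|^2 .
\]
Then $y^*=z$ and $|x|^2-\lda^2=|y|^2+t(|z|^2-|y|^2)>0$. So $B_\lda(x)$ is good, and $(1-1/t)^aw(z)\le w(y)$. Letting $t\to\infty$ gives $w(z)\le w(y)$. Thus $w$ is radial and nonincreasing.

The same is then true of $f$, and $f\to0$ at infinity because $G*f$ is finite. So each $f_i$ is a superposition of functions $\chi_{B_s}$. Each $G*\chi_{B_s}$ is strictly decreasing in $|x|$, and therefore so is $w_i=G*f_i$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In this section $\Omega=B_R\setminus\{0\}$, and $w\ge h\ge c>0$ in $\Omega$.

\subsection{An Upper Bound near an Isolated Singularity}

\begin{thm}\label{upper}
There is $r_0\in(0,R/2)$ such that every ball with closure in $B_{r_0}\setminus\{0\}$ is good. Consequently
\begin{equation}\label{ub}
|\nabla\log w_i(x)|\le\frac{8a}{|x|},\qquad\|w(x)\|\le C|x|^{-a}\qquad\mbox{for }0<|x|<r_0/2 .
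\end{equation}
\end{thm}

\begin{proof}
The estimates \eqref{ub} follow from the first assertion and Lemma \ref{grad} with $\lda=|x|/2$.

To prove the first assertion we begin with $h$. Let $R_1\le R/2$, $B_\lda(x)\subset B_{R_1}$ and $y\in B_{R_1}\setminus B_\lda(x)$. Write $\omega=\omega(y)$. Since $|y-y^*|=|y-x|\,\omega$,
\begin{align*}
(h_i-(h_i)_{x,\lda})(y)&=\big(1-(1-\omega)^a\big)h_i(y)+(1-\omega)^a\big(h_i(y)-h_i(y^*)\big)\\
&\ge\Big(\min\{a,1\}\inf h_i-2R_1\sup_{B_{R/2}}|\nabla h_i|\Big)\omega .
\end{align*}
Fix $R_1$ so small that this is at least $c_*\omega$ for $i=1,2$, with $c_*>0$. Let $r_0\le R_1/3$. The constants below do not depend on $r_0$.

Suppose that some ball $B'$ with closure in $B_{r_0}\setminus\{0\}$ is not good. Let $\lda$ be the infimum of the radii of the balls in $B'$ that are not good. Choose such balls $B_{\lda_j}(x_j)$ with $\lda_j\to\lda$ and $x_j\to x$. By Lemma \ref{cont}, $\lda>0$ and $B=B_\lda(x)\subset B'$ is not strictly good.

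All smaller balls in $B$ are good. So $B$ is good, and $\|w\|\le C\lda^{-a}$ in $B_{\lda/2}(x)$ by Lemma \ref{grad}. If $|z|\ge R_1$, then $z^*\in B_{\lda/2}(x)$, and hence
\begin{equation}\label{far}
\|w_{x,\lda}(z)\|\le C\lda^a|z-x|^{-2a}\le Cr_0^a|z|^{-2a}.
\end{equation}
For small $r_0$ this gives $w-w_{x,\lda}\ge c$ in $\Omega\setminus B_{R_1}$.

Now let $y\in\Omega\setminus\overline B$ with $|y|<R_1$. The integrand in \eqref{diff} is nonnegative for $z\in\Omega$, because $B$ is good. For $|z|\ge R$ we have $|y-z|\ge|z|/2$ and $|z-x|\le2|z|$, so \eqref{K} gives
\[
K(y,z)\le C|z|^{-2a}\min\Big\{1,\frac{|y-x|^2}{\lda^2}-1\Big\}\le C|z|^{-2a}\omega(y).
\]
By \eqref{diff} and \eqref{far}, for small $r_0$,
\[
(w-w_{x,\lda})(y)\ge\Big(c_*-Cr_0^{ap}\int_{|z|\ge R}|z|^{-2n}dz\Big)\omega(y)\ge\frac{c_*}2\,\omega(y).
\]
Thus $B$ is strictly good, a contradiction.
\end{proof}

\subsection{A Lower Bound and Removability}

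Write $Dg=ag+x\cdot\nabla g$. Fix $r_1\le r_0/4$ so small that $c\le Dh\le C$ in $B_{r_1}$. For $0<r<r_1$ define two pairs and one scalar function, all of class $C^1$:
\[
m(r)=\int_{B_r}f,\qquad b(r)=(1,1)+\int_{|y|>r}\frac{f(y)}{|y|^{2a}}\,dy,\qquad W(r)=r^a\|b(r)\|+r^{-a}\|m(r)\| .
\]
Since $b'=-r^{-2a}m'$,
\begin{equation}\label{Wp}
rW'=a\big(r^a\|b\|-r^{-a}\|m\|\big).
\end{equation}
These functions determine the size of $w$:
\begin{equation}\label{size}
c\,w(x)\le b(r)+r^{-2a}m(r)\le C\,w(x)\qquad\mbox{for }r/2\le|x|\le2r .
\end{equation}
Indeed, the values of $w_i$ on this annulus are comparable, by \eqref{ub} and $n\ge2$. The right inequality follows from \eqref{int} at $|x|=r$, where $|x-y|\le2\max\{r,|y|\}$. The left one follows by averaging \eqref{int} over $B_r\setminus B_{r/2}$, where the mean of $G(\cdot-y)$ is at most $C\max\{r,|y|\}^{-2a}$.

Thus $W(|x|)$ is comparable to $|x|^a\|w(x)\|$, so $W$ is bounded. Moreover
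\begin{equation}\label{fs}
\|f(x)\|\le Cr^{a-n}W(r)^p\quad\mbox{for }r/2\le|x|\le2r,\qquad\|m'(r)\|\le Cr^{a-1}W(r)^p .
\end{equation}

Applying $D$ in the variable $x$ to $G(x-y)$ gives the antisymmetric kernel
\[
N(x,y)=ac_0\frac{|y|^2-|x|^2}{|x-y|^{2a+2}} .
\]
It is positive for $|x|<|y|$, and comparable to $|y|^{-2a}$ for $2|x|\le|y|$. Our Pohozaev integral is $Q-E$, where
\[
Q(r)=\int_{|x|<r}f(x)\cdot\Big(Dh(x)+\int_{|y|>r}N(x,y)f(y)\,dy\Big)dx,\qquad E(r)=r\int_{\pa B_r}H(w).
\]

\begin{lem}\label{poh}
We have $0\le Q\le CW^2$ and $0\le E\le CW^{2q}$. The difference $Q-E$ is constant on $(0,r_1)$.
\end{lem}

\begin{proof}
The bound for $E$ follows from \eqref{size}. In $Q$, the term with $Dh$ and the pairs with $2|x|\le|y|$ contribute at most $C\|m\|\|b\|\le CW^2$. The other pairs satisfy $r/2<|x|<r<|y|<2r$ and $N\le Cr|x-y|^{-2a-1}$. For fixed $\xi=y-x$, the point $x$ then lies in the shell $r-|\xi|<|x|<r$, of volume at most $Cr^{n-1}|\xi|$. By \eqref{fs}, these pairs contribute at most
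\[
Cr^{2a-2n}W^{2p}\,r^n\int_{B_{3r}}|\xi|^{-2a}d\xi\le CW^{2p}\le CW^2 .
\]

Let $0<s<r<r_1$ and $A=B_r\setminus B_s$. Since $\operatorname{div}(xH(w))=f\cdot Dw$,
\[
E(r)-E(s)=\int_Af\cdot Dw .
\]
In $Dw$ we replace $w$ by $G_\va*f+h$, where $G_\va(x)=c_0(|x|^2+\va^2)^{-a}$. These functions increase to $w$ on $\overline A$ as $\va\to0$. As $f\in C^1(\overline A)$, an integration by parts shows that the integrals converge. Now
\[
D_xG_\va(x-y)=\frac{ac_0(|y|^2-|x|^2)}{(|x-y|^2+\va^2)^{a+1}}+\frac{ac_0\,\va^2}{(|x-y|^2+\va^2)^{a+1}} .
\]
The second term is at most $aG(x-y)$ and tends to $0$ for $x\neq y$, so it disappears in the limit. The first term is antisymmetric, so its integral against $f(x)\cdot f(y)$ over $A\times A$ is zero. On $A\times A^c$ it is dominated by $|N|$, which is integrable against $f(x)\cdot f(y)$ because $Q(r)$ and $Q(s)$ are finite. Hence
\[
E(r)-E(s)=\int_Af\cdot Dh+\int_A\int_{A^c}N(x,y)f(x)\cdot f(y)\,dy\,dx .
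\]
By the antisymmetry of $N$, the right side equals $Q(r)-Q(s)$.
\end{proof}

\begin{lem}\label{log}
There is $c>0$ such that, for all $0<r<r_1$ and $0<\tau<\frac12$,
\[
Q(r)\ge c\,\|b(r)\|^q\|m(\tau r)\|^q\log\frac1{2\tau}.
\]
\end{lem}

\begin{proof}
The integrand of $Q$ is positive. Keeping only $\tau r<|x|<r/2$, we get
\[
Q(r)\ge c\int_{\tau r<|x|<r/2}b(r)\cdot f(x)\,dx .
\]
For these $x$, \eqref{size} and the monotonicity of $b$ and $m$ give $w_i(x)\ge c\,b_i(r)$ and $w_j(x)\ge c|x|^{-2a}m_j(\tau r)$. All $\beta_{ij}$ are positive and $2aq=n$, so
\[
b(r)\cdot f(x)=\sum_{i,j}\beta_{ij}\,b_i(r)\,w_i(x)^{q-1}w_j(x)^q\ge c\,\|b(r)\|^q\|m(\tau r)\|^q|x|^{-n}.
\]
Integrating in $x$ gives the logarithm.
\end{proof}

\begin{thm}\label{remov}
If $\liminf_{r\to0}W(r)=0$, then $w$ extends continuously to $0$.
\end{thm}

\begin{proof}
By Lemma \ref{poh} the constant $Q-E$ is zero, so $Q\le CW^{2q}$ on $(0,r_1)$.

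\emph{Step 1. The critical values of $W$ have a positive lower bound.} Let $W'(r)=0$. By \eqref{Wp}, $r^a\|b(r)\|=r^{-a}\|m(r)\|=W(r)/2$, and so $W(r)^2=4\|b(r)\|\|m(r)\|$. Lemma \ref{log} now gives
\[
\|m(\tau r)\|^q\log\frac1{2\tau}\le C\|m(r)\|^q .
\]
We can therefore fix $\tau$, independent of $r$, with $\|m(\tau r)\|\le\frac12\|m(r)\|$. By \eqref{Wp} we have $|sW'(s)|\le aW(s)$, so $W\le\tau^{-a}W(r)$ on $[\tau r,r]$. Using \eqref{fs},
\[
\tfrac14r^aW(r)=\tfrac12\|m(r)\|\le\int_{\tau r}^r\|m'(s)\|\,ds\le Cr^aW(r)^p .
\]
Hence $W(r)\ge c$.

\emph{Step 2. $W'>0$ near $0$.} The minimum of $W$ between two critical points is a critical value. If critical points accumulated at $0$, Step 1 would give $W\ge c$ near $0$, contrary to the hypothesis. So $W'$ has a fixed sign near $0$. The sign is positive because $W>0$ and $\liminf W=0$.

\emph{Step 3. $w$ is bounded.} By Step 2 and \eqref{Wp}, $W\le2r^a\|b\|$ near $0$. Then \eqref{fs} gives
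\[
\big(\|b\|^{1-p}\big)'=(p-1)\|b\|^{-p}r^{-2a}\|m'\|\le Cr^{2\sigma-1}.
\]
If the monotone function $\|b\|$ were unbounded, integration from $0$ would give $\|b\|^{1-p}\le Cr^{2\sigma}$. This means $W\ge r^a\|b\|\ge c$, again contrary to the hypothesis. So $b$ is bounded, and $\|w(x)\|\le C|x|^{-a}W(|x|)\le C$ near $0$. Thus $f$ is bounded, and $G*f+h$ is continuous in $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound is in \eqref{ub}. If $w$ does not extend continuously to $0$, then $W\ge c$ near $0$ by Theorem \ref{remov}. By \eqref{size}, this is the lower bound.
\end{proof}

\section{Appendix}\label{S6}

Besides $\Ds G=\delta_0$, we use two elementary facts about test functions $\varphi\in C_c^\infty(\R^n)$. If $g\in L_\sigma(\R^n)$ is $C^2$ near the support of $\varphi$, then $\int g\,\Ds\varphi=\int\varphi\,\Ds g$. If $\varphi$ is supported in $B_1$, then $|\Ds\varphi|\le C\|\varphi\|_{C^2}(1+|x|)^{-n-2\sigma}$.

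\begin{proof}[Proof of Proposition \ref{rep}]
We treat $u$; the argument for $v$ is the same. In this proof $f=F_1(w)$, so that $\Ds u=f\ge\alpha_1u^p$ in $\Omega$.

Choose a smooth, concave, nondecreasing function $\Phi$ with $\Phi(t)=t$ for $t\le c_0$ and $\Phi$ constant for large $t$. Put
\[
\gamma_r=r^{-2a}\Phi(r^{2a}G),\qquad\rho_r=\Ds\gamma_r=r^{-n}\rho_1(\cdot/r).
\]
Then $\gamma_r$ is smooth and is constant near $0$. Also $0<\gamma_r\le G$, with equality outside $B_r$. Concavity gives $\gamma_1(x)-\gamma_1(y)\ge\Phi'(G(x))(G(x)-G(y))$, so the smooth function $\rho_1$ is nonnegative. For $|x|>1$,
\[
\rho_1(x)=C_{n,\sigma}\int_{B_1}\frac{(G-\gamma_1)(y)}{|x-y|^{n+2\sigma}}\,dy>0 .
\]
In particular $\rho_1+|\nabla\rho_1|\le C(1+|x|)^{-n-2\sigma}$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.

\emph{Step 1. $f$ is integrable near $0$.} For $\va<\frac12$, the difference $\gamma_\va-\gamma_{1/2}$ is a nondecreasing function of $G$ and vanishes outside $B_{1/2}$. Let $\zeta_\va=t_\va(\gamma_\va-\gamma_{1/2})$, with $t_\va$ chosen so that $\zeta_\va=1$ near $0$. Then $0\le\zeta_\va\le\min\{\eta,t_\va G\}$, and $t_\va\to0$ as $\va\to0$. Since $\eta-\zeta_\va\in C_c^\infty(\Omega)$ and $\rho_\va\ge0$, for small $\va$ we have
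\[
\int f(\eta-\zeta_\va)\le\int u\big(\Ds\eta+t_\va\rho_{1/2}\big)\le C .
\]
By Fatou's lemma $f\in L^1(B_{1/2})$, and so $u\in L^p(B_{1/2})$.

\emph{Step 2. The equation holds across $0$.} Let $\varphi\in C_c^\infty(\Omega\cup\{0\})$ and $\varphi_\va=\varphi\,\eta(\cdot/\va)$. By scaling,
\[
|\Ds\varphi_\va|\le C\va^n(\va+|x|)^{-n-2\sigma}\le C|x|^{-2\sigma}(1+|x|)^{-n}.
\]
The last function is integrable against $u$, by $u\in L_\sigma(\R^n)$ and H\"older's inequality, because $2\sigma p/(p-1)=n-a<n$. Test the equation with $\varphi-\varphi_\va$ and let $\va\to0$. Dominated convergence gives $\int u\,\Ds\varphi=\int f\varphi$.

\emph{Step 3. The representation.} Apply Step 2 to test functions $(G-\gamma_r)*\varphi$, whose fractional Laplacian is $\varphi-\rho_r*\varphi$. We obtain
\begin{equation}\label{mean}
u(x)=(G-\gamma_r)*f(x)+\rho_r*u(x)\qquad\mbox{if }x\in\Omega,\ \ \overline{B_r(x)}\subset\Omega\cup\{0\}.
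\end{equation}
This holds at every such point, since both sides are continuous there.

In case (i) let $r\to\infty$, so that $\gamma_r\to0$. Fatou's lemma gives $G*f\le u$, and then the first term in \eqref{mean} tends to $G*f$ by dominated convergence. Since $\rho_r\le Cr^{-2\sigma}G$, H\"older's inequality gives
\[
(\rho_r*u)^p\le C\rho_r*u^p\le Cr^{-2\sigma}G*f\to0 .
\]
Hence $u=G*f$.

In case (ii) take $r=\frac12$ and $R<\frac14$. Then \eqref{mean} is the required formula, with
\[
h_1=\rho_{1/2}*u+(G-\gamma_{1/2})*(f\chi_{B_{3/4}\setminus B_R})-\gamma_{1/2}*(f\chi_{B_R}).
\]
All three terms are $C^1$ in $B_R$. The first has a positive minimum on $\overline{B_{1/4}}$, the second is nonnegative, and the third is at most $C\int_{B_R}f$ in absolute value. So $h_1\ge c>0$ in $B_R$ for every sufficiently small $R$.
\end{proof}

\end{document}
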